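\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\NVO}{NaV$_2$O$_5$}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Charge order and spin gap in the spin-isospin model of
NaV$_2$O$_5$\\ beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that zigzag charge order and a spin gap appear together in
the spin-isospin model of \NVO, with both charges and spins treated
quantum mechanically. For all couplings that keep the exchange
antiferromagnetic, the spins never weaken the zigzag correlations of
a ladder, and they favor the pattern doubled along $a$ and $b$. For
$V_1>2t_\perp$ the ground state is therefore charge ordered, with an
exchange alternation $\delta\ge\lambda(1-4t_\perp^2/V_1^2)^{1/8}$,
where $\lambda$ is the relative strength of the spin-charge coupling.
If, in addition, the exchange $J$ is small on the scale of the charge
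energies, two-dimensional order survives at finite temperature and
the spin gap is at least a constant times $J$.
\end{abstract}
\maketitle

The subject of this paper is the mechanism by which charge order
opens a spin gap in the quarter-filled ladder compound \NVO. Above
$T_c=34$K every rung of its vanadium ladders holds one electron,
shared equally by two V ions \cite{Smolinski}, and the spins of a
ladder behave as a Heisenberg chain. Below $T_c$ the V sites become
inequivalent \cite{Ohama}, the periods along $a$ and $b$ double
\cite{Fujii}, and a spin gap appears \cite{Isobe}.

Mostovoy and Khomskii \cite{MK} explained these facts by a zigzag
order of the electrons, which makes the exchange constants in the
adjacent ladders alternate. The zigzag was proposed independently by
Seo and Fukuyama \cite{Seo}. In Ref.~\cite{MK} the condition for
order, $V_1>2t_\perp$, was found for a single ladder with the spins
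left out, and it was suggested that the spin gap might fix the
relative phases of different zigzags. The corresponding spin-charge
coupling was written down in Ref.~\cite{MKK}. Chitov and Gros
\cite{CG,GC} studied the coupled system with the charges treated in
mean-field theory.

To our knowledge, this picture has not been established without such
an approximation. The difficulty is that the spin chains are
critical. They mediate a long-ranged, retarded interaction between
the charges, and they feel exchange constants that fluctuate in space
and time. We show below that these fluctuations can be controlled
exactly. The key observation is that a rung couples to the
{\em difference} of two spin chains that are mirror images of each
other.

We use the Hamiltonian of Ref.~\cite{GC}. The isospin
$T^z=\pm\frac12$ gives the position of the electron on a rung, and
\begin{align}
H={}&\sum_{\bf r}\left(-2t_\perp T^x_{\bf r}
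+2V_1T^z_{\bf r}T^z_{{\bf r}+{\bf b}}\right)\nonumber\\
&+\sum_{\bf r}\left[J+\lambda J\,(T^z_{{\bf r}_-}-T^z_{{\bf r}_+})\right]
{\bf S}_{\bf r}\cdot{\bf S}_{{\bf r}+{\bf b}} .
\label{H}
\end{align}
Here $t_\perp>0$ is the hopping along a rung, $V_1\ge0$ is the
repulsion along a leg, $J>0$, and ${\bf r}_\pm$ are the rungs of the
two adjacent ladders that face the bond $({\bf r},{\bf r}+{\bf b})$.
The sign of $\lambda$ is immaterial. We take $0<\lambda<1$, so that
all bonds are antiferromagnetic.

The model splits into two independent copies, each made of the
isospins of every second ladder and the spins of the remaining ones.
Consider one of them (Fig.~\ref{fig}). It has an even number $N\ge4$
of isospin ladders $k$, arranged periodically, and the spin chain $k$
lies between the ladders $k$ and $k+1$. Each chain has an even number
$L$ of spins and, unless stated otherwise, open ends. The rung $(k,n)$
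faces the bonds $(n,n+1)$ of the chains $k-1$ and $k$. In terms of
\[
s_{k,n}=(-1)^{k+n}\,2T^z_{k,n},\qquad
P_{k,n}=\tfrac14-{\bf S}_{k,n}\cdot{\bf S}_{k,n+1},
\]
the Hamiltonian is, up to a constant,
\begin{gather}
H=-\sum_{k,n}\Bigl(2t_\perp T^x_{k,n}
+\frac{V_1}{2}s_{k,n}s_{k,n+1}+J_{k,n}P_{k,n}\Bigr),\nonumber\\
J_{k,n}=J+\frac{\lambda J}{2}(-1)^{k+n}(s_{k,n}+s_{k+1,n}).
\label{Jkn}
\end{gather}
The zigzag with the $2a\times2b$ cell is the state of uniform $s$.
Its two signs in each of the two copies give the four patterns noted
in Ref.~\cite{MK}. We write $\av{\ldots}_0$ for averages in an
isolated ladder, which is the Ising chain in a transverse field. For
$V_1>2t_\perp$ its ground-state order parameter is \cite{Pfeuty}
\begin{equation}
\eta_0=\left(1-4t_\perp^2/V_1^2\right)^{1/8}.
\end{equation}

\begin{figure}
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{lccccccccc}
\text{ladder }k+1\quad&&\downarrow&&\uparrow&&\downarrow&&\uparrow&\\
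\text{chain }k&\bullet&=&\bullet&-&\bullet&=&\bullet&-&\bullet\\
\text{ladder }k&&\uparrow&&\downarrow&&\uparrow&&\downarrow&\\
\text{chain }k-1&\bullet&-&\bullet&=&\bullet&-&\bullet&=&\bullet\\
\text{ladder }k-1&&\downarrow&&\uparrow&&\downarrow&&\uparrow&
\end{array}
\]
\caption{One of the two copies in the state of uniform $s$. Arrows
show $T^z$, dots are spins, and double lines mark the strong bonds.
The $b$-axis is horizontal.}
\label{fig}
\end{figure}

We prove three statements. In them $x=(k,n,\tau)$ includes the
imaginary time $0\le\tau<\beta=1/T$.

(I) For all couplings, temperatures and sizes, and for any points
$x_1,\dots,x_p$ of one ladder,
\begin{equation}
\av{s_{x_1}\cdots s_{x_p}}\ge\av{s_{x_1}\cdots s_{x_p}}_0 .
\label{I}
\end{equation}
This remains true if a field $-h\sum s$, $h\ge0$, is added to both
systems. Taking $L\to\infty$, $T\to0$ and then $h\to0$, we obtain for
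every $V_1>2t_\perp$ the order parameter and the relative alternation
of $\av{J_{k,n}}$:
\begin{equation}
\av s\ge\eta_0,\qquad \delta=\lambda\av s\ge\lambda\eta_0 .
\end{equation}
Everywhere else we set $h=0$.

(II) For all couplings, temperatures and sizes,
$\av{s_xs_{x'}}\ge0$. The structure factor of $T^z$ is thus largest
at the wave vector of the $2a\times2b$ pattern. For $V_1>2t_\perp$
and $T=0$, the correlations of $s$ between the ladders $k$ and $k+1$
stay strictly positive at infinite distance along $b$, and every spin
chain has long-range dimer order.

(III) Fix $\lambda$ and the ratio $V_1/t_\perp>2$. There are
constants $j_0,c>0$ such that the following holds for $J<j_0V_1$. At
every $T\le J$, in the limit $L\to\infty$ followed by $N\to\infty$,
\begin{equation}
\Bigl\langle\Bigl(\frac1{|\Lambda|}\sum_{(k,n)\in\Lambda}s_{k,n}
\Bigr)^2\Bigr\rangle\ge\frac{\eta_0^2}{5}
\label{LRO}
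\end{equation}
for every finite set $\Lambda$ of rungs, and the dimerization has
two-dimensional long-range order too. In the ground state the spin
operators have no spectral weight below
\begin{equation}
\Delta=cJ .
\end{equation}

We start by tracing out the spins. The isospin paths then have the
distribution $\mu(s)\propto\mu_0(s)W(s)$, where $\mu_0$ describes
independent ladders and
\[
W=\prod_kZ[J_k],\qquad
Z[J]={\rm Tr}\,{\cal T}\exp\int_0^\beta\! d\tau\sum_nJ_n(\tau)P_n .
\]
We take $s$ constant on short time slices, whose width is sent to
zero at the end. With this discretization $\mu_0$ is a finite Ising
ferromagnet.

Everything rests on one property of the Heisenberg chain. Let
$J_n(\tau)\ge0$ be arbitrary and put $b_n(\tau)=(-1)^ny_n(\tau)$.
Then {\em the power series in $y$ of}
\begin{equation}
Z[J+b]\,Z[J-b]
\label{pair}
\end{equation}
{\em has only nonnegative coefficients.}

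To see this, write $P_n=\frac14(1+A_n)(1+B_n)$ with
$A_n=-4S^x_nS^x_{n+1}$ and $B_n=-4S^y_nS^y_{n+1}$. The sequences
$A_1,B_2,A_3,\ldots$ and $B_1,A_2,B_3,\ldots$ commute with each
other. Within each sequence, consecutive operators anticommute and
all others commute, and every product of distinct operators is
traceless. This is the algebra of two open Ising chains
\cite{KNK}. We may therefore compute $Z$ in a chain of $L/2$
variables $g_i\in G=\mathbb Z_2\times\mathbb Z_2$, with
\[
P_{2i}=\delta_{g_i,g_{i+1}},\qquad
P_{2i-1}=\tfrac14\sum_{f\in G}X_i^f ,
\]
where $X_i^f$ adds $f$ to $g_i$. The product (\ref{pair}) is a trace
over two copies of this chain, with the generator
\[
\sum_n\bigl[J_n(P_n+P'_n)+y_n(-1)^n(P_n-P'_n)\bigr].
\]
Following Ginibre \cite{Ginibre}, we use the basis
$|u,\chi\rangle=\sum_g\chi(g)\,|g\rangle|g+u\rangle'$, where
$u\in G^{L/2}$ and $\chi=\pm1$ is a character of $G^{L/2}$. Let
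$\psi$ run over the four characters of $G$, let $\psi_i(g)=\psi(g_i)$,
and let $f_i$ denote $f$ placed at the site $i$. Then
\begin{align*}
&(P_{2i}\pm P'_{2i})|u,\chi\rangle\\
&\qquad=\tfrac14\sum_\psi[1\pm\psi(u_i+u_{i+1})]\,
|u,\chi\psi_i\psi_{i+1}\rangle,\\
&(P'_{2i-1}\pm P_{2i-1})|u,\chi\rangle
=\tfrac14\sum_f[1\pm\chi(f_i)]\,|u+f_i,\chi\rangle .
\end{align*}
Thus $P_n+P'_n$ and $(-1)^n(P_n-P'_n)$ have nonnegative matrix
elements, and the Dyson expansion of the trace proves the claim. Its
second-order term gives, for the time-ordered connected correlator,
\begin{equation}
(-1)^{n+n'}\av{P_n(\tau);P_{n'}(\tau')}_J\ge0 .
\label{cov}
\end{equation}

To prove (I), we fold the system about the ladder $k=0$. For
$0\le k\le N/2$ define the variables $m$ and $\zeta$ by
\[
s_{k}=m_k+\zeta_k,\qquad -s_{-k}=m_k-\zeta_k .
\]
At each point either $m=\pm1$ and $\zeta=0$, or $m=0$ and
$\zeta=\pm1$. On the ladders $0$ and $N/2$ we have $m=0$ and
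$\zeta=s$. By Eq.~(\ref{Jkn}), the mirror chains $k$ and $-k-1$ have
the exchange constants
\[
\bar J_{k,n}\pm\frac{\lambda J}{2}(-1)^{k+n}(\zeta_{k,n}+\zeta_{k+1,n}),
\]
where $\bar J_{k,n}>0$ is Eq.~(\ref{Jkn}) with $m$ in place of $s$.

Now fix $m$. The product (\ref{pair}) is even in $b$, so the factor
$(-1)^k$ drops out, and each pair of chains contributes a series in
$\zeta$ with nonnegative coefficients. The same is true of the Ising
weights. Indeed, a bond and its mirror image give
$\exp[2K(m_xm_{x'}+\zeta_x\zeta_{x'})]$ with $K\ge0$, and the field
$h$ couples to $s_k+s_{-k}=2\zeta_k$. Summing a monomial over the
sign of one $\zeta$ gives either zero or a positive multiple of the
remaining monomial. After we sum over all $\zeta$ outside the ladder
$0$, and then over $m$, the weight of that ladder is therefore
$\mu_0\sum_Dw_Ds_D$, with $w_D\ge0$ and $s_D=\prod_{x\in D}s_x$. The
Griffiths inequality $\av{s_Es_D}_0\ge\av{s_E}_0\av{s_D}_0$
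\cite{GKS} now gives
\[
\av{s_E}=\frac{\sum_Dw_D\av{s_Es_D}_0}{\sum_Dw_D\av{s_D}_0}
\ge\av{s_E}_0 ,
\]
which is Eq.~(\ref{I}).

We turn to the relative phases of the zigzags. Regard $\ln W$ as a
smooth function of $s_x\in[-1,1]$. By Eqs.~(\ref{Jkn}) and
(\ref{cov}) all its second derivatives are nonnegative, so $\mu$
satisfies the FKG condition, and increasing functions of $s$ are
positively correlated \cite{FKG}. The mirror through the ladder of
$x$ shows that $\av{s_x}=0$. Hence $\av{s_xs_{x'}}\ge0$.

For the rest of (II) we need a strict version of Eq.~(\ref{cov}). In
the loop representation \cite{AN}, $Z[J]$ is a sum over ``bridges''
placed on the bonds at the rates $J_n(\tau)/2$, with a factor $2$ for
every loop. One more bridge splits a loop or joins two loops. Given
all other bridges, its rate thus lies between $J(1-\lambda)/4$ and
$2J$. For the same reason $\av{P_n}_J=1-\frac34p$, where $p$ is the
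probability that the spins $n$ and $n+1$ lie on different loops.

Let $T\le J$, and let $n$ be away from the ends. The two loops differ
if, within a time $1/2J$ on either side, the bond $n+1$ has a bridge
both before and after, while the bonds $n$ and $n+2$ have none. So
$p\ge p_0(\lambda)>0$. Furthermore, a second insertion of $P_n$ closes
a small loop, and contributes a factor $1$, whenever the bonds
$n\pm1$ have no bridge between the two insertions. Hence
$\av{P_n(\tau)P_n(\tau')}_J\ge e^{-4J|\tau-\tau'|}\av{P_n(\tau)}_J$.
Since $\av{P_n}_J\ge\frac14$, we obtain with $\kappa=3p_0/32$
\begin{equation}
\av{P_n(\tau);P_n(\tau')}_J\ge\kappa\quad\text{for}\quad
|\tau-\tau'|\le\kappa/J ,
\label{kappa}
\end{equation}
whatever the isospin paths are.

Let $d_x=(-1)^{k+n}P_{k,n}(\tau)$, and let $\bar s_x$ be the average
of $s_{k,n}$ over an interval of length $w\le\kappa/J$ containing
$\tau$. By Eqs.~(\ref{cov}) and (\ref{kappa}), the average of $d_x$
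at fixed $s$, minus $\frac12\lambda\kappa Jw\,\bar s_x$, is an
increasing function of $s$. At fixed $s$ the covariance of $d_x$ and
$d_{x'}$ is nonnegative. Two applications of the FKG inequality then
give
\begin{equation}
\av{d_x;d_{x'}}\ge\bigl(\tfrac12\lambda\kappa Jw\bigr)^2
\av{\bar s_x\bar s_{x'}} .
\label{dimer}
\end{equation}

Similarly, let $F$ be the average of $\bar s_{k+1,n}$ when $s$ is
fixed everywhere except on that rung during that interval. It
increases with the fixed variables. For $\tau'$ in the interval, its
derivative with respect to $s_{k,n}(\tau')$ is the conditional
covariance of $\bar s_{k+1,n}$ with
$\delta\ln W/\delta s_{k,n}(\tau')$. By Eq.~(\ref{kappa}) and the FKG
inequality, this is at least $\frac14\lambda^2J^2\kappa w$ times the
conditional variance of $\bar s_{k+1,n}$, which is bounded below
because $t_\perp>0$. So $F-c_1\bar s_{k,n}$ is increasing for some
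$c_1>0$, and for every $x$ in the ladder $k$
\begin{equation}
\av{s_x\bar s_{k+1,n}}\ge c_1\av{s_x\bar s_{k,n}} .
\label{lock}
\end{equation}
At $T=0$ and $L=\infty$, Eq.~(\ref{I}) bounds all correlations of $s$
within a ladder from below by $\eta_0^2$. Equations (\ref{dimer}) and
(\ref{lock}) thus complete the proof of (II).

Next we prove (III). We set $V_1=1$ and let $J\to0$. The positive
constants $c$ and $C$ depend only on $\lambda$ and $t_\perp$, and may
change from line to line. At fixed $N$ and $T>0$ the system is
one-dimensional and has a unique Gibbs state \cite{Araki}. As
$L\to\infty$, open chains and rings therefore give the same
translation-invariant distribution of $s$, and we may use either.
The thresholds in the events below can be shifted slightly without
affecting the estimates, so the estimates survive this limit.

We shall use the continuous-time random-cluster model. In it, lines
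running in the time direction are cut at a rate $\gamma_c$,
neighboring lines are joined at a rate $\gamma_j$, and every cluster
has a weight $q$. The isolated ladder is the case $q=2$,
$\gamma_c=t_\perp$, $\gamma_j=V_1$ \cite{BG}. Its clusters carry
independent signs $s$, and a point lies in the infinite cluster with
probability $\eta_0$. The spin chain is the case $q=4$ \cite{AN}.
Bridges on bonds of one parity are cuts, with $\gamma_c=J_n/4$, the
others are joins, with $\gamma_j=J_n$, and the loops are the cluster
boundaries. Duality replaces $\gamma_j/\gamma_c$ by
$q^2\gamma_c/\gamma_j$. Duminil-Copin, Li and Manolescu \cite{DLM}
proved that for $q\ge1$ and $\gamma_j<q\gamma_c$ the free and wired
infinite-volume measures coincide, and that their connection
probabilities decay exponentially.

We need this decay under arbitrary boundary conditions
(cf.~Ref.~\cite{Alexander}). Let $Q_r$ be the square of radius $r$,
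and let $p(r)$ be the probability that $Q_r$ is connected to the
boundary of $Q_{2r}$ when the boundary of $Q_{4r}$ is wired. Reveal
the cluster of the wired boundary outside $Q_{3r}$. Since there is no
infinite cluster, with probability tending to $1$ it touches the
boundary of $Q_{3r}$ in only $o(r)$ unit segments. The unrevealed part
is dominated by the free measure with these segments wired together.
This wiring multiplies the weight by $q^{1-\nu}$, where $\nu$ is the
number of clusters meeting the segments. The mean of $\nu$ is $o(r)$,
so by Jensen's inequality no probability grows by more than
$e^{o(r)}$. The free crossing probability is exponentially small in
$r$, and therefore $p(r)\to0$.

Fix $r_0$ with $p(r_0)$ sufficiently small. A path of diameter $R$
crosses of order $R/r_0$ such annuli with disjoint squares $Q_{4r_0}$,
and these can be chosen in exponentially many ways. Conditioning on
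one square after another, we find that
\begin{equation}
{\rm Prob}\,(\text{path of diameter }R)\le Ce^{-cR}
\label{decay}
\end{equation}
for paths starting in a given unit square and staying in a given
region. This holds for any configuration outside a neighborhood of
fixed width of that region.

We first apply Eq.~(\ref{decay}) to the charges, by a coarse graining
in the spirit of Ref.~\cite{Pisztora}. Put
$\ell=\lceil J^{-1/4}\rceil$, and divide the time circle into equal
{\em windows} of length $\tau_0\in[\ell,2\ell]$, their number being a
multiple of four. A {\em cell} consists of the rungs
$i\ell\le n\le(i+1)\ell$ of one ladder during two consecutive windows.
It is {\em good} if the $2(\ell+1)$ window averages of $s$ are all
larger than $\eta_0/2$ or all smaller than $-\eta_0/2$, and {\em bad}
otherwise. Neighboring cells share a rung or a window, so if both are
good, they have the same sign.

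Consider a cell of an isolated ladder, put $r=\sqrt\ell$, and
condition on everything farther than $4r$ from the cell. The dual
model obeys Eq.~(\ref{decay}). Except with probability $e^{-cr}$,
there is thus no dual path of diameter $r/10$ near the cell, and the
open paths form a net of mesh smaller than $r/2$. All clusters of
diameter at least $r$ that meet the cell then coincide.

Any given point is connected to distance $r$ with probability at least
$\eta_0-o(1)$, whatever happens beyond distance $4r$. Indeed, with
probability $1-o(1)$ an open circuit surrounds it between the radii
$r$ and $2r$, and inside the outermost such circuit the measure is
wired. Cut a window into intervals of length $r$, and apply the
Azuma-Hoeffding inequality to each family formed by every tenth
interval. Except with probability $e^{-c\ell/r}$, the large cluster
covers at least the fraction $7\eta_0/8$ of the window. The other
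clusters have independent signs and cover a time at most $2r$ each.
By Hoeffding's inequality, their contribution to the window average
exceeds $\eta_0/4$ in magnitude with probability at most
$e^{-c\ell/r}$.

The cell is therefore good outside an event of conditional
probability $e^{-c\sqrt\ell}$, determined near the cell. Using cells
with disjoint neighborhoods, we conclude that any $M$ cells of an
isolated ladder are all bad with probability at most
$e^{-c\sqrt\ell M}$.

To carry this over to the coupled system, close the chains into rings
with $L$ a multiple of $2\ell$. Then $\mu$ is reflection positive in
time, and in the planes that pass through rungs and bisect the spin
bonds facing them. For $\mu_0$ this is the Markov property. For $W$
in the time direction it holds because the $P_n$ are real symmetric
matrices. In the $b$-direction it holds because, after a rotation of
every second spin,
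$P_n=\frac12\sum_{\alpha\alpha'}|\alpha\rangle\langle\alpha'|
\otimes|\alpha\rangle\langle\alpha'|$, while $J_{k,n}>0$ \cite{DLS}.

The cells that start at even windows tile the torus, and so do those
that start at odd windows. In either class the chessboard estimate
\cite{FILS} applies. It bounds the probability of a set of bad cells
by a product over their positions in the $(n,\tau)$ plane. If the
specified cells at one position lie in the set $\cal K$ of ladders,
its factor is the probability that {\em all} cells of the class in
these ladders are bad, raised to the power $2\ell\tau_0/L\beta$.
Since $0\le\av{P_n}_J\le1$, decoupling these ladders from the spins
changes $\ln W$ by at most $\lambda J|{\cal K}|L\beta$. The factor is
thus at most
$\bigl(e^{4\lambda J\ell\tau_0-c\sqrt\ell}\bigr)^{|{\cal K}|}$. As
$J\ell\tau_0\to0$, for any $M$ cells in any ladders
\begin{equation}
\mu(M\text{ given cells are bad})\le e^{-c\sqrt\ell M}.
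\label{bad}
\end{equation}

It remains to align different ladders. Group the windows into time
intervals of lengths $w\in[\kappa/2J,\kappa/J]$. A {\em block}
consists of the rungs $i\ell\le n\le(i+1)\ell$ of one ladder during
one such interval. It is good if all its cells are. Two facing blocks
in the ladders $k$ and $k+1$ are {\em misaligned} if they are good and
have opposite signs. Let $\cal A$ be the event that $M$ given pairs
are misaligned, with prescribed signs. Translation by $\bf b$ shifts
the blocks by one rung and reverses $s$. It maps $\cal A$ to an event
${\cal A}'$ with the same probability at $L=\infty$.

Return to open chains and take configurations $X\in{\cal A}$ and
$Y\in{\cal A}'$, with pointwise maximum $X\vee Y$ and minimum
$X\wedge Y$. Then
\begin{align*}
&\ln\frac{W(X\vee Y)\,W(X\wedge Y)}{W(X)\,W(Y)}\\
&\quad=\iint dx\,dx'\,(X-Y)_+(x)\,(Y-X)_+(x')\,
\overline{\frac{\delta^2\ln W}{\delta s_x\delta s_{x'}}} .
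\end{align*}
Here $\int dx$ sums over rungs and integrates over time, and the bar
averages over the parallelogram with the corners $X\wedge Y$, $X$,
$Y$ and $X\vee Y$. The integrand is nonnegative. Each misaligned pair
shares $\ell$ values of $n$ with its translate. For each of them, the
time integral of $(X-Y)_+$ in one ladder and that of $(Y-X)_+$ in the
other both exceed $\eta_0w$. By Eq.~(\ref{kappa}), the right-hand side
is at least
$\frac14\lambda^2J^2\kappa(\eta_0w)^2\ell M\ge c\ell M$.

The ferromagnet $\mu_0$ satisfies the FKG condition, so
$\mu(X)\mu(Y)\le e^{-c\ell M}\mu(X\vee Y)\mu(X\wedge Y)$. The four
functions theorem \cite{AD} states that, for nonnegative functions,
$f_1(X)f_2(Y)\le f_3(X\vee Y)f_4(X\wedge Y)$ for all $X,Y$ implies
$\sum f_1\sum f_2\le\sum f_3\sum f_4$. It gives
$\mu({\cal A})\mu({\cal A}')\le e^{-c\ell M}$. Taking $L\to\infty$
and summing over the $2^M$ choices of signs, we get
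\begin{equation}
\mu(M\text{ given pairs are misaligned})\le e^{-c\ell M}.
\label{mis}
\end{equation}

We call bad cells and misaligned pairs {\em defects}. By
Eqs.~(\ref{bad}) and (\ref{mis}), applied to the more numerous kind,
any $M$ given defects occur with probability at most
$e^{-c\sqrt\ell M}$. A block contains only $O(\ell^3)$ cells, so the
Peierls argument applies to the plane $(k,i)$ of blocks in one time
interval. Two blocks are good and have the same sign unless a closed
contour of blocks with defects passes through one of them or
separates them. Contours that wind around the $a$-direction have
length at least $N$ and drop out as $N\to\infty$. The others have
total probability $o(1)$, uniformly in the distance between the two
blocks. Hence $\av{\bar s_x\bar s_{x'}}\ge\eta_0^2/5$ for all pairs of
rungs. Averaging over time cannot increase the mean square of
$\sum_\Lambda s$, and Eq.~(\ref{LRO}) follows. Equation (\ref{dimer})
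gives the dimer order.

Finally we consider the spin excitations. In the loop representation
$4|\av{S^z_xS^z_{x'}}|$ is the probability that $x$ and $x'$ lie on
the same loop \cite{AN}. Fix the isospin paths and take a region of
the chain $k$ that faces no defects in the ladders $k$ and $k+1$.
There the window averages of $J_{k,n}$ are smaller than
$J(1-\lambda\eta_0/2)$ on the bonds of one parity, and larger than
$J(1+\lambda\eta_0/2)$ on the others. We let the weak bonds be the
joins and measure time in units of $1/J$. A static chain with these
two values has $\gamma_j<4\gamma_c$, and we fix $r_0$ for it. By
monotonicity, replacing its couplings by the window averages can only
reduce $p(r_0)$.

The true couplings fluctuate within a window, but the spins are too
slow to notice. Round the squares to whole windows, and call a
configuration in the wired square $Q_{4r_0}$ {\em simple} if no window
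contains two bridges on the same bond or on adjacent bonds. All rates
are at most $2J$, so a configuration fails to be simple with
probability $O(r_0^2J\tau_0)\to0$. For simple configurations, the
number of clusters and the crossing event depend only on which windows
of which bonds are occupied. The total weight of such a pattern
depends on the couplings only through their window averages. The
crossing probability for the true couplings is thus at most
$p(r_0)+o(1)$, and Eq.~(\ref{decay}) holds in any region without
defects. It also bounds the loops, which run along clusters.

Now let $T$ be low, and tile the chain by rectangles of width $\ell$,
made of whole blocks, with durations between $(\ln\ell)^2/J$ and
$2(\ln\ell)^2/J$. Call a rectangle {\em crossed} if a loop leads from
it out of its $3\times3$ neighborhood. If its $5\times5$ neighborhood
faces no defects, this has probability at most $e^{-c(\ln\ell)^2}$,
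given $s$ and the bridges outside that neighborhood. The number of
possible defects there is polynomial in $\ell$.

A long loop passes through a connected sequence of $M$ distinct
crossed rectangles, which can be chosen in at most $8^M$ ways. At
least $M/81$ of them have disjoint $5\times5$ neighborhoods. Either
half of these face defects, or half are crossed without facing any.
Both cases have probability at most $e^{-c(\ln\ell)^2M}$, which
outweighs the number of choices. A loop that spans a time
$\tau\le\beta/2$ and a distance $|n-n'|$ provides such a sequence with
$M\ge c[J\tau/(\ln\ell)^2+|n-n'|/\ell]-C$. Therefore
\begin{equation}
|\av{S^z_{k,n}(\tau)S^z_{k,n'}(0)}|\le C_J\,
e^{-cJ\tau-c|n-n'|/\ell},
\label{gap}
\end{equation}
with $C_J$ independent of $T$ and $N$. Spins of different chains are
uncorrelated. At $T\to0$ the autocorrelation function is the Laplace
transform of a positive spectral measure, which by Eq.~(\ref{gap})
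vanishes below $\Delta=cJ$. This proves (III). Since the total spin is
conserved, Eq.~(\ref{gap}) at $\tau=\beta/2$ also shows that the
magnetic susceptibility is exponentially small at low temperature.

To sum up, the scenario of Ref.~\cite{MK} holds in the model
(\ref{H}) without any decoupling of charges and spins. The condition
$V_1>2t_\perp$ guarantees charge order and exchange alternation at any
$J$, and the spins select the doubling along $a$ with no direct
interaction between the zigzags. For small $J/V_1$ they produce a
two-dimensional ordered phase with a spin gap, however close the fixed
ratio $V_1/t_\perp>2$ is to the threshold.

Three limitations should be stated. The gap and the order at $T>0$ are
proved only for small $J/V_1$, where the order persists up to $T=J$,
whereas in \NVO\ $T_c\ll J$. The Hamiltonian (\ref{H}) omits the
frustrating repulsion between adjacent ladders and the dependence of
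$J$ on the isospins of its own ladder, both present in
Ref.~\cite{MK}. Lastly, for $V_1\le2t_\perp$, where Ref.~\cite{GC}
places the material, the inequalities in (I) and (II) remain valid,
but we have not proved the order that mean-field theory predicts there
\cite{CG}.

\vspace{2ex}
\noindent{\em Note on related work:}
The closest results are those of Chitov and Gros, who found the same
pattern together with a spin gap, using molecular fields for the
charges and either XY chains \cite{CG} or the dimer susceptibility of
the Heisenberg chain \cite{GC}. The sum and difference variables used
in (I) go back to Ginibre \cite{Ginibre} and Lebowitz \cite{Lebowitz},
and a related positive basis is known for the quantum XY model
\cite{BLU}. Monotonicity of the loop measure, which underlies
Eq.~(\ref{cov}), was established in Ref.~\cite{AN}. Earlier rigorous
work on dimerization concerns classical lattice distortions \cite{LN}
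or isolated spin chains \cite{AN,ADW}. What we add is the mirror
argument for quantum charges coupled to Heisenberg chains, the bound
(\ref{mis}) on misaligned zigzags, and the gap in the presence of
fluctuating exchange.

\end{document}
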